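\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\begin{document}
\title{Reduced density matrices of interacting fermions from correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation-matrix formula for the reduced density matrix of free fermions
is extended to states that do not obey Wick's theorem. If the occupation numbers
stay away from 0 and 1 and the higher connected functions are small and
short-ranged, the entanglement Hamiltonian is proved to be the free-fermion
expression plus a small interaction with exponential tails. The leading part of
this interaction is given explicitly, and the bounds do not depend on the size or
shape of the subsystem. The result applies, in any dimension, to weakly
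interacting fermions at every positive temperature, to spin one-half systems at
high temperature, and to one layer of a weakly interacting bilayer insulator in
its ground state.
\end{abstract}
\maketitle

For free fermions, the reduced density matrix of a set of sites is
$\rho=\exp(-\cH)$ with a quadratic entanglement Hamiltonian $\cH$. Peschel
\cite{Peschel03} derived this from Wick's theorem, which also fixes the hopping
matrix in $\cH$ as the transpose of $\ln[(1-C)/C]$, where
$C_{ij}=\langle c_i^\dagger c_j\rangle$; see also \cite{Cheong04,Vidal03}. With
interactions, the argument fails. One can then study $\cH$ by Monte Carlo methods
\cite{Toldin18}, or express entropies diagrammatically through correlation
functions \cite{Moitra23}, but it has been difficult to prove that $\cH$ even
remains a short-range operator. For thermal states this is known in one dimension
\cite{Kuwahara25} and, at high temperature, under a commutativity hypothesis
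\cite{Bluhm25}. A cluster expansion proposed for the general high-temperature
case has no valid convergence proof \cite{KKB20}. The recent theorems on the decay
of the conditional mutual information \cite{KYL26,NK26} bypass $\cH$, and its
locality beyond one dimension is posed as an open question in \cite{NK26}. Here
this locality is proved for a large class of states by carrying the
correlation-function method beyond Wick's theorem. The correlations yield a closed
equation for the action of $\rho$ on the Fermi operators, and the logarithm is
then taken with an integral over real times instead of a power series. This leads
to the main results (\ref{main}) and (\ref{W1}). Their conditions are verified
afterwards for thermal states and for ground states.\\

To begin with, let the state be arbitrary, except that it commutes with the
fermion parity. The $M$ modes of the subsystem are described by $2M$ Majorana
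operators with $\{\gamma_x,\gamma_y\}=2\delta_{xy}$. For a set $S$ of indices,
$\gamma_S$ denotes their product in increasing order, so that
$2^M\rho=\sum_S\langle\gamma_S^\dagger\rangle\gamma_S$. Replacing each $\gamma_S$
by the corresponding product $\theta_S$ of Grassmann variables \cite{Bravyi05}
turns this into the generating function of the correlations,
\be
 \sum_S\langle\gamma_S^\dagger\rangle\,\theta_S=e^F,\qquad
 F=-\frac12\sum_{x,y}G_{xy}\theta_x\theta_y+\Phi,\qquad
 \Phi=\sum_{|S|\ge4}\langle\gamma_S^\dagger\rangle_c\,\theta_S .
 \label{F}
\ee
The matrix $G_{xy}=\langle\gamma_x\gamma_y\rangle-\delta_{xy}$ is Hermitian and
antisymmetric. Its eigenvalues are $\pm(1-2\zeta_k)$, where the $\zeta_k$ are the
occupation numbers of the eigenmodes $a_k$. The higher connected functions are
collected in $\Phi$, which vanishes if Wick's theorem holds. Passing to a smaller
subsystem just sets some of the $\theta_x$ to zero.

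Under this replacement, $\ell^+_x=\theta_x+\partial_x$ corresponds to
multiplication by $\gamma_x$ from the left. Likewise,
$\ell^-_x=\theta_x-\partial_x$ corresponds to multiplication from the right, with
an extra minus sign on odd operators. The $\ell^+$ anticommute with the $\ell^-$,
and $\ell^-_Te^F$ corresponds to $2^M\rho\gamma_T$. Now write
$f_x=\partial_x\Phi=\sum_Sf_{x,S}\theta_S$ and express $\theta$ and $\partial$
through $\ell^\pm$ in the identity $\partial_xe^F=[f_x-(G\theta)_x]e^F$. This gives
the exact relation
\be
 [(1+G)\gamma\rho-(1-G)\rho\gamma]_x
 =2\sum_Sf_{x,S}\,2^{-|S|}\sum_{T\subset S}\pm\,\gamma_{S\setminus T}\,\rho\,\gamma_T ,
 \label{exact}
\ee
where matrices act on the index of $\gamma$ and the sign is that in
$\theta_S=\pm\theta_{S\setminus T}\theta_T$. If $\rho$ is invertible, the operators
$\eta_x=\rho\gamma_x\rho^{-1}$ therefore obey the closed equation
\be
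 \eta=e^h\gamma-2(1-G)^{-1}f(\gamma,\eta),\qquad h=\ln\frac{1+G}{1-G}.
 \label{eta}
\ee
Here $f(\gamma,\eta)$ is the double sum in (\ref{exact}) with $\rho\gamma_T$
replaced by $\eta_T$. For $f=0$ one recovers the result of \cite{Peschel03},
including the case with pair terms: up to a constant, $\cH$ equals
\be
 \cH_0=\frac14\sum_{x,y}h_{xy}\gamma_x\gamma_y,\qquad [\gamma,\cH_0]=h\gamma .
 \label{H0}
\ee
In general, $\cH_0$ is defined by (\ref{H0}) with the true matrix $G$, and the task
is to find $W=\cH-\cH_0$.\\

For this one needs norms which record both the degree and the range of an
operator. Let the $\gamma_x$ sit on the sites of a hypercubic lattice of any
dimension, a bounded number on each, and let $d(x,y)$ be the distance of the
sites. Fix $\mu>0$. For a polynomial $A$ in the $\gamma$ or the $\theta$ with
coefficients $A_S$, a nonempty index set $X$ and $z\ge1$, put
\be
 \|A\|_{X,z}=\sum_S|A_S|\,z^{|S|}e^{\mu r(X,S)},\qquad
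 r(X,S)=\max_{y\in S}d(y,X),
\ee
with $r(X,\emptyset)=0$. This norm is submultiplicative, is not increased by
$\partial_y$, and bounds the operator norm $\|A\|$. At fixed $z$, the triangle
inequality gives
\be
 \|A\|_{X\cup S}\le\|A\|_X\le e^{\mu r(X,S)}\|A\|_{X\cup S}.
 \label{shift}
\ee
For a vector $A=(A_x)$ of polynomials and a matrix $K$, define
\be
 \|A\|_z=\max_x\|A_x\|_{\{x\},z},\qquad
 |K|=\max_x\sum_y|K_{xy}|e^{\mu d(x,y)},
\ee
so that $\|KA\|_z\le|K|\,\|A\|_z$. A family of linear maps $L_y$ is said to have
{\it size} at most $z'$ if $\|L_y\phi\|_X\le z'\|\phi\|_X$ whenever $y\in X$. For
example, multiplication by $A_y$ has size at most $\|A\|_z$. For $x\in X$, applying
(\ref{shift}) twice gives
$\|L_S\phi\|_X\le e^{\mu r(\{x\},S)}z'^{|S|}\|\phi\|_X$. Hence one has, for any
vector $P$ of polynomials, the substitution rule
\be
 {\rm size}\,L\le z'\quad\Longrightarrow\quad{\rm size}\,P(L)\le\|P\|_{z'} .
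 \label{rule}
\ee
It holds for every family of norms which obeys (\ref{shift}), and also if the
factors are taken from several families $L$.

Two assumptions will be made. The first concerns the one-particle function: for
some constant $B\ge1$ and all real $t$,
\be
 |G|,\;|(1-G)^{-1}|,\;|e^{\pm h}|\le B,\qquad |e^{ith}|\le Be^{|t|}.
 \label{A1}
\ee
The second is that the higher connected functions are small,
\be
 \kappa\equiv\|f\|_{6B}=\max_x\sum_{S\ni x,\,|S|\ge4}
 |\langle\gamma_S\rangle_c|\,(6B)^{|S|-1}e^{\mu r(\{x\},S)}\le\frac1{40B^4}.
 \label{A2}
\ee
Condition (\ref{A1}) holds whenever $G$ decays exponentially and $\|G\|\le1-\delta$,
i.e.\ the $\zeta_k$ stay away from 0 and 1. This follows from the Combes-Thomas
estimate \cite{Combes73}. Let $K$ be Hermitian with $|K|\le\Lambda$ at some rate
$\mu_0$, and let $\xi$ be at a distance $\ge\epsilon$ from its spectrum. For
$a\le\mu_0$, conjugation with the diagonal matrix $e^{ad(x,\cdot)}$ changes $K$ by
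at most $a\Lambda/\mu_0$ in operator norm. Thus
$|(\xi-K)^{-1}_{xy}|\le(2/\epsilon)e^{-ad(x,y)}$ if also
$a\le\epsilon\mu_0/2\Lambda$. By Cauchy's formula, the norm $|g(K)|$ of an analytic
function at the rate $\mu=a/2$ is then bounded by a constant times the maximum of
$|g|$ on a contour around the spectrum. For $K=G$, a contour on which
$|{\rm Im}\ln[(1+\xi)/(1-\xi)]|\le1$ gives (\ref{A1}). The resulting $\mu$ and $B$
depend only on $\mu_0$, $\Lambda$, $\delta$ and the lattice, and they also serve for
all smaller subsystems.\\

The first step is to solve (\ref{eta}), without assuming that $\rho$ is
invertible. Put $\eta=e^h\gamma+R$ and take $R$ odd with $\|R\|_2\le B$. Then
$\|\eta\|_2\le3B$, and (\ref{rule}) gives $\|f(\gamma,\eta)\|_2\le\kappa$. Changing
one factor $\eta$ at a time and using $|S|(3B)^{|S|-1}\le(6B)^{|S|-1}$, one also
finds
\be
 \|f(\gamma,\eta)-f(\gamma,\eta')\|_2\le\frac{\kappa}{6B}\,\|\eta-\eta'\|_2 .
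 \label{Lip}
\ee
The map $R\to-2(1-G)^{-1}f(\gamma,e^h\gamma+R)$ therefore takes this ball into itself
and contracts by a factor $\kappa/3$. Its fixed point satisfies
\be
 \|R\|_2\le2B\kappa .
 \label{R}
\ee
To identify it, put $D_y=\rho\gamma_y-\eta_y\rho$. For $T=\{y_1<\dots<y_n\}$,
\be
 \rho\gamma_T-\eta_T\rho=\sum_{j=1}^n
 \eta_{y_1}\cdots\eta_{y_{j-1}}D_{y_j}\gamma_{y_{j+1}}\cdots\gamma_{y_n}.
\ee
Multiply (\ref{eta}) by $\rho$ from the right and compare it with (\ref{exact}). The
estimate which gave (\ref{Lip}) now gives
$\max_y\|D_y\|\le(\kappa/3)\max_y\|D_y\|$, and so $\rho\gamma=\eta\rho$. The kernel
of $\rho$ is thus invariant under all $\gamma_x$ and must be zero, because these act
irreducibly. Hence $\rho>0$ and $\eta=\rho\gamma\rho^{-1}$.

The second step is to take the logarithm. Let $\cL A=[A,\cH]$ and
$A(t)=\rho^{it}A\rho^{-it}=e^{it\cL}A$. Since $h$ is imaginary, the relation
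$e^{\cL}\gamma=e^h\gamma+R$ has the adjoint
$e^{-\cL}\gamma=e^{-h}\gamma+R^\dagger$. The maps $\cL$ and $h$ commute, because
one acts on the operators and the other on their index. Therefore
\be
 \sinh(\cL-h)\,\gamma=Q\equiv\tfrac12\,(e^{-h}R-e^hR^\dagger),\qquad
 \|Q\|_2\le2B^2\kappa .
 \label{Q}
\ee
The quantity of interest is $J\equiv[\gamma,W]=(\cL-h)\gamma$. Now $\cL-h$ is
Hermitian in the Hilbert-Schmidt product, and $\omega/\sinh\omega$ is the Fourier
transform of $w(u)=\pi/[4\cosh^2(\pi u/2)]$. Applying this function of $\cL-h$ to
(\ref{Q}) gives
\be
 J(s)=\int_{-\infty}^\infty du\,w(u)\,e^{-iuh}\,Q(s+u).
 \label{J}
\ee
In addition, the equation of motion $\dot\gamma=ih\gamma+iJ$ has the integral form
\be
 \gamma(t)=e^{ith}\gamma+i\int_0^tds\,e^{i(t-s)h}J(s).
 \label{eom}
\ee
Such Fourier representations are familiar from the work of Hastings
\cite{Hastings04}, where they are combined with a Lieb-Robinson bound \cite{LR72}
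for a given Hamiltonian. Here no such bound is available, since the locality of
$\cH$ is what one wants to prove. However, $Q(t)$ is a known polynomial in the
$\gamma_y(t)$. Thus (\ref{J}) and (\ref{eom}) form a closed system, which provides
its own Lieb-Robinson bound.

To see this, let $\Pi_y$ delete all monomials which contain $\gamma_y$. On even or
odd operators, $\Pi_yA=(A\pm\gamma_yA\gamma_y)/2$. So $\Pi_y$ does not increase the
operator norm, and $\|A-\Pi_yA\|$ is half the norm of the commutator or
anticommutator with $\gamma_y$. Define
\be
 N_x(A)=\sum_ye^{\mu d(x,y)}\|A-\Pi_yA\|,
\ee
and $N(A)=\max_xN_x(A_x)$ for vectors. Then $N(\gamma)=1$, $N(KA)\le|K|N(A)$ and
$N_x(AA')\le N_x(A)\|A'\|+\|A\|N_x(A')$. As the $\gamma_y(t)$ are unitary and
$|S|\le2^{|S|-1}$, it follows that
\be
 N(Q(t))\le\tfrac12\|Q\|_2\,N(\gamma(t))\le B^2\kappa\,N(\gamma(t)).
 \label{NQ}
\ee
The number $\nu=\sup_te^{-3|t|/2}N(\gamma(t))$ is finite for finite $M$. Since
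$w(u)\le\pi e^{-\pi|u|}$, one has $\int w(u)e^{5|u|/2}du<10$. Inserting (\ref{NQ})
into (\ref{J}), and the result into (\ref{eom}), gives
\be
 N(J(s))\le10B^3\kappa\,\nu\,e^{3|s|/2},\qquad \nu\le B+20B^4\kappa\,\nu .
 \label{close}
\ee
By (\ref{A2}), this implies $\nu\le2B$ and $N(J)\le20B^4\kappa$, whatever the value
of $M$.

It remains to recover $W$. Let $W_x$ be the sum of those monomials in $W$ whose
smallest index is $x$. Because $W-\Pi_xW=\gamma_xJ_x/2$,
\be
 W_x=\frac12\prod_{y<x}\Pi_y\;(\gamma_xJ_x).
 \label{Wx}
\ee
Let $W_x^{[r]}$ be the part of $W_x$ which contains only operators within a
distance $r$ of $x$. For any index set $Y$, removing one index at a time gives
$\|A-\prod_{y\in Y}\Pi_yA\|\le\sum_{y\in Y}\|A-\Pi_yA\|$. Taking all indices shows
that $\|J_x\|\le N(J)$, since $J_x$ is odd. Taking those with $d(x,y)>r$ bounds
$W_x-W_x^{[r]}$. This proves the following result.

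{\it If (\ref{A1}) and (\ref{A2}) hold, then $\rho=\exp(-\cH)$ with}
\be
 \cH={\rm const}+\cH_0+\sum_xW_x,\qquad
 \|W_x\|\le10B^4\kappa,\qquad
 \|W_x-W_x^{[r]}\|\le10B^4\kappa\,e^{-\mu r}.
 \label{main}
\ee
The $W_x$ are even and Hermitian, and $h$ itself decays exponentially by the
Combes-Thomas estimate. Thus the free-fermion formula is stable, although the
eigenvalues of $\rho$ are exponentially small in $M$ and $\rho$ need not be close to
any Gaussian state in trace norm.\\

The leading part of $W$ can be written down in closed form. Let $R^{(1)}$ be the
first iterate of the above map, starting from $R=0$, and let $Q^{(1)}$ be the
corresponding operator (\ref{Q}). Define $J^{(1)}$ by (\ref{J}) at $s=0$, with
$Q(u)$ replaced by the polynomial $Q^{(1)}$ in the freely evolved operators
$e^{iuh}\gamma$. It is linear in $\Phi$. From the contraction property and from
(\ref{eom}),
\be
 \|Q-Q^{(1)}\|_2\le\tfrac23B^2\kappa^2,\qquad
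 \|\gamma_y(u)-(e^{iuh}\gamma)_y\|\le20B^5\kappa\,e^{|u|}.
\ee
Changing one factor at a time as in (\ref{NQ}), one obtains
$\|J_x-J_x^{(1)}\|\le210B^8\kappa^2$.

Now replace $\Phi$ by $\lambda\Phi$ in (\ref{F}). For small real $\lambda$ this
defines a density matrix $\rho_\lambda>0$, to which the last estimate applies.
Hence $J^{(1)}=[\gamma,W^{(1)}]$, where $W^{(1)}=-\partial_\lambda\ln\rho_\lambda$ at
$\lambda=0$, or equivalently
$\partial_\lambda\rho_\lambda=-\int_0^1ds\,\rho_0^sW^{(1)}\rho_0^{1-s}$. To solve
this, use the monomials
$\cM=a^\dagger_{k_1}\cdots a^\dagger_{k_m}a_{l_1}\cdots a_{l_n}$ in the eigenmodes,
with increasing $k_i$ and increasing $l_j$. Let $:\!\cM\!:$ denote Wick ordering with
respect to $\rho_0$, which replaces $a_k^\dagger a_k$ by $a_k^\dagger a_k-\zeta_k$,
and put
\be
 n_+=\prod_i\zeta_{k_i}\prod_j(1-\zeta_{l_j}),\qquad
 n_-=\prod_i(1-\zeta_{k_i})\prod_j\zeta_{l_j}.
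\ee
Since $\rho_0$ is a product over the modes,
${\rm tr}\,(\rho_0^s:\!\cM\!:\rho_0^{1-s}:\!\cM'\!:^\dagger)
=\delta_{\cM\cM'}\,n_+^sn_-^{1-s}$. The Wick-ordered expectation values in
$\rho_\lambda$ are generated by $e^{\lambda\Phi}$. Their derivative at $\lambda=0$
is therefore the connected function for $m+n\ge4$, and zero otherwise. Integrating
over $s$ and using (\ref{Wx}), one arrives at
\be
 W^{(1)}=-\sum_{\cM:\;m+n\ge4}\frac{\ln n_+-\ln n_-}{n_+-n_-}\,
 \langle\cM^\dagger\rangle_c:\!\cM\!:\;,\qquad
 \|W_x-W^{(1)}_x\|\le105B^8\kappa^2 ,
 \label{W1}
\ee
where the fraction means $1/n_+$ if $n_+=n_-$. In this Wick-ordered form, the
quadratic part (\ref{H0}) receives no correction of first order.\\

The terms of $\cH$ at a given site are also fixed by the correlations near that
site. Let $\cH'$ be the entanglement Hamiltonian after a further set $Z$ of modes
has been traced out. If these modes are put back in the completely mixed state,
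one obtains a state $\rho'$ whose $G'$ and $f'$ follow from $G$ and $f$ by deleting
all terms with an index in $Z$. Suppose that $G'$ also obeys (\ref{A1}). Then
\be
 \|[\cH-\cH',\gamma_x]\|\le100B^5e^{-\mu d(x,Z)} .
 \label{local}
\ee
For the proof, use the norm $\|A\|_*=\max_xe^{\mu d(x,Z)}\|A_x\|$. Subtracting the
equations (\ref{eta}) for the two states gives
\be
 (1-G)(\eta'-\eta)=2[f(\gamma,\eta)-f(\gamma,\eta')]
 +2(f-f')(\gamma,\eta')-(G-G')(\gamma+\eta').
\ee
The last two terms reach from $x$ to $Z$, so that their norms are at most $2\kappa$
and $4B^2$. The bound (\ref{Lip}) holds in this norm too, and therefore
$\|\eta'-\eta\|_*\le5B^3$. Equations (\ref{J}) and (\ref{eom}) require no
smallness, and can be written for $\rho'$ with the {\it same} $h$ and with
$R'=\eta'-e^h\gamma$. Then $\|Q'-Q\|_*\le5B^4$. With
$\nu_*=\sup_te^{-3|t|/2}\|\gamma'(t)-\gamma(t)\|_*$, where the prime denotes the
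evolution with $\rho'$, the steps leading to (\ref{close}) give
\be
 \|J'-J\|_*\le10B\,(B^2\kappa\nu_*+5B^4),\qquad
 \nu_*\le20B^2(B^2\kappa\nu_*+5B^4).
\ee
Thus $\nu_*\le200B^6$, and (\ref{local}) follows. In particular, one can calculate
the terms of $\cH$ containing $\gamma_x$ from the correlations in a ball of radius
$r$, with an error of order $e^{-\mu r}$.

Another consequence concerns a subsystem made of three parts, with $M_1$ modes in
part 1 and a distance $d_{13}$ between parts 1 and 3. Assume that (\ref{A1}) holds
for all its subsystems, and let $\Xi=\cH_{12}+\cH_{23}-\cH_2-\cH_{123}$. Pairing the
terms in the two possible ways, (\ref{local}) gives
$\|[\Xi,\gamma_x]\|\le200B^5\exp(-\mu\max\{d(x,1),d(x,3)\})$. The maximum is at least
$d(x,1)/2+d_{13}/4$, and summing over $x$ bounds the distance of $\Xi$ from a
multiple of the identity. By monotonicity of the relative entropy, the expectation
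value of $\Xi$ is $\ge0$ in $\rho_{123}$, and $\le0$ in the state $\rho_{23}$ with
part 1 completely mixed. The multiple is therefore equally small, and
\be
 \|\Xi\|\le{\rm const}\cdot M_1\,e^{-\mu d_{13}/4}.
\ee
The expectation value $\langle\Xi\rangle$ is the conditional mutual information.
It was bounded, with a better prefactor, for spin systems at high temperature
\cite{KYL26} and for partitions of the total system \cite{NK26}. Here the operator
itself is small.\\

These results will now be applied to a finite total system with the Hamiltonian
\be
 \hat H=\frac14\sum_{x,y}\hat t_{xy}\gamma_x\gamma_y+UV .
\ee
The matrix $\hat t$ is Hermitian and antisymmetric, with $|\hat t|\le\Lambda$ at
some rate $\mu_0$, and $V$ is a sum of even Hermitian terms of bounded range and
bounded strength per site. The Hubbard model is an example. Translation invariance
is not needed. Two states are considered:
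\begin{itemize}
\item[(a)] The thermal state at an arbitrary $\beta<\infty$. For $U=0$, its
correlation matrix is $\hat G_0=\tanh(\beta\hat t/2)$.
\item[(b)] The ground state, if $\hat t$ has no eigenvalues in $(-\Delta,\Delta)$.
Here $\hat G_0={\rm sign}\,\hat t$.
\end{itemize}

{\it In case (a) take any subsystem, and in case (b) any subsystem on which the
restriction of $\hat G_0$ has operator norm at most $1-\delta$. Then there are
constants $U_0$, $\mu$ and $B$ such that (\ref{A1}) and (\ref{A2}) hold for
$|U|\le U_0$, with $\kappa=O(U)$. These constants depend only on the lattice, on
the bounds for $\hat t$ and $V$, and on $\beta$ or on $\Delta$ and $\delta$.}

Here and below, $O(U)$ is uniform in the size of the system. Summability of the
connected functions at weak coupling is known from tree expansions
\cite{Salmhofer09}. The weighted form needed here can be derived directly by
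reading (\ref{exact}) backwards.

By the Combes-Thomas estimate, one can first reduce the rate $\mu$ so that
$|\hat G_0|$ is bounded. The operators $\gamma[s]=e^{-s\hat H}\gamma e^{s\hat H}$
satisfy
\be
 \gamma[s]=e^{s\hat t}\gamma+\hat R,\qquad
 \hat R=U\int_0^sds'\,e^{(s-s')\hat t}\,v(\gamma[s']),\qquad v_x=[\gamma_x,V].
 \label{imag}
\ee
As long as $\|\gamma[s']\|_z\le z_0=2ze^{\Lambda s}$, the rule (\ref{rule}) bounds
the integral term by $|U|se^{\Lambda s}\|v\|_{z_0}$. For small $U$ this is less than
$z_0/2$, so that the value $z_0$ is never reached. Hence $\|\hat R\|_z=O(U)$ for any
fixed $s$ and $z$.

In case (a), one has $\hat\rho\gamma=\gamma[\beta]\hat\rho$. Multiplied by
$1-\hat G_0$, this becomes
\be
 (1+\hat G_0)\gamma\hat\rho-(1-\hat G_0)\hat\rho\gamma=Y^+\hat\rho+\hat\rho Y^-,
 \qquad\|Y^\pm\|_{z'}=O(U)
 \label{KMS}
\ee
for any fixed $z'$, with $Y^+=-(1-\hat G_0)\hat R$ and $Y^-=0$. A relation of this
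form controls all connected functions. Put
$g=\partial\hat F+\hat G_0\theta=(\hat G_0-\hat G)\theta+\hat f$. Going over to
Grassmann variables and dividing by $e^{\hat F}$, one finds
\be
 2g=Y^+(L^+)\,1+Y^-(L^-)\,1,\qquad
 L^\pm=e^{-\hat F}\ell^\pm e^{\hat F}=\theta\pm(\partial+g-\hat G_0\theta).
\ee
If $\|g\|_z\le1$, the $L^\pm$ have size at most $z'=z(1+|\hat G_0|)+2$, and
(\ref{rule}) gives $\|g\|_z=O(U)$. Since $g$ is continuous in $U$ and vanishes at
$U=0$, the value 1 is never reached for small $U$. Therefore
\be
 |\hat G-\hat G_0|=O(U),\qquad\|\hat f\|_z=O(U)\quad\mbox{for any fixed }z .
 \label{cum}
\ee
Restriction to a subsystem only deletes terms. In case (a),
$\|\hat G_0\|\le\tanh(\beta\Lambda/2)\equiv1-\delta$. So for small $U$, the matrix
$G$ decays exponentially and $\|G\|\le1-\delta/2$. This gives (\ref{A1}), with a
smaller $\mu$ and a constant $B$ that do not depend on $U$. Choosing $z=6B$ in
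(\ref{cum}) then gives (\ref{A2}).\\

For the ground state, it only remains to establish (\ref{KMS}) and the continuity
in $U$. The argument is in the spirit of Kirkwood and Thomas \cite{Kirkwood83}, and
on the way it reproduces the known stability of the gap
\cite{Hastings19,DeRoeck19}. Let $P_\pm=(1\pm\hat G_0)/2$. The operators
$b=P_+\gamma$ annihilate the free ground state $\Omega$, their adjoints are
$b^\dagger=P_-\gamma$, and $\{b_x,b_y^\dagger\}=2(P_+)_{xy}$. By the Combes-Thomas
estimate, $|e^{\mp s\hat t}P_\pm|\le B_1e^{-s\Delta/2}$ for $s\ge0$, with a suitable
rate $\mu$ and a constant $B_1\ge1$. Fix $s$ so that the right-hand side is $1/4$,
and fix $z\ge2$.

Let $\Psi$ be an eigenvector of $\hat H$ with energy $E$, definite parity and
$\langle\Omega|\Psi\rangle\ne0$. It is obtained from $\Omega$ by an invertible
polynomial in the $b^\dagger$. Thus every vector can be written as
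$\phi=p(b^\dagger)\Psi$ with a Grassmann polynomial $p$. Define $\|\phi\|_X$ as the
minimum of $\|p\|_{X,z}$ over these representations. These norms obey
(\ref{shift}), and $\|\Psi\|_X\le1$. Write
\be
 b\Psi=A(b^\dagger)\Psi,\qquad\tau=\max_x\|b_x\Psi\|_{\{x\}}=\|A\|_z ,
 \label{annih}
\ee
with minimizing polynomials $A_x$, which are odd by parity. Suppose that
$\tau\le1$. The size of $b^\dagger$ is at most $z$. Moving $b_y$ through
$p(b^\dagger)$ produces the derivatives $2(P_+\partial)_yp$ and a factor $A_y$, so
the size of $b$ is at most $2B_1+\tau$. Hence $\gamma$ has size at most
$z_1=z+2B_1+1$. By (\ref{imag}) and (\ref{rule}), the evolved creation operators
$b^\dagger[s]=e^{s\hat t}P_-b^\dagger+P_-\hat R$ have size at most
$z/4+B_1\|\hat R\|_{z_1}$, which is below $z/2$ for small $U$.

Applying first $e^{-s(\hat H-E)}$ and then the matrix $e^{-s\hat t}P_+$ to
(\ref{annih}) gives
\be
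 b\Psi=e^{-s\hat t}P_+\,[A(b^\dagger[s])-\hat R]\,\Psi,\qquad\mbox{so that}\qquad
 \tau\le\tfrac14(\tau+\|\hat R\|_{z_1}).
\ee
Thus $\tau\le1$ implies $\tau=O(U)$. Moreover,
$e^{-s(\hat H-E)}p(b^\dagger)\Psi=p(b^\dagger[s])\Psi$. If $X$ is the whole system,
every non-constant monomial of $p$ loses at least a factor 2 in the norm bound. On
the quotient of the Fock space by $\Psi$, the map $e^{-s(\hat H-E)}$ therefore has
norm at most $1/2$. So $\Psi$ is the unique ground state, with a gap of at least
$s^{-1}\ln2$.

To show that such a $\Psi$ exists, consider in a small interval $|U|\le U_0$, fixed
by the above estimates, those $U$ for which a normalized eigenvector of definite
parity satisfies $b\Psi=A(b^\dagger)\Psi$ with odd $A$ and $\|A\|_z\le1/2$. This set
contains $U=0$ and is closed by compactness. Any such eigenvector overlaps with
$\Omega$, because its component with the fewest quasiparticles is annihilated by
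all $b_x$. It is thus the unique ground state and varies continuously with $U$, as
does $\tau$. For neighbouring values of $U$ one has $\tau\le1$, and hence
$\tau=O(U)\le1/2$. The set is therefore also open, and fills the interval. Finally,
for $\hat\rho=|\Psi\rangle\langle\Psi|$ the left-hand side of (\ref{KMS}) is
$2b\hat\rho-2\hat\rho b^\dagger$. So (\ref{KMS}) holds with $Y^+=2A(P_-\gamma)$ and
$Y^-=-(Y^+)^\dagger$, if one takes $z=B_1z'$. This completes the proof.\\

In case (a), the subsystem may also be the total system. Then (\ref{local}) shows
that the entanglement Hamiltonian of any region agrees with $\beta\hat H$, up to a
constant and to terms which decay exponentially away from its boundary. Spin
one-half models are included as well. One places four Majorana operators on each
site and sets $\sigma^1=-i\gamma_2\gamma_3$, $\sigma^2=-i\gamma_3\gamma_1$,
$\sigma^3=-i\gamma_1\gamma_2$. Products of Pauli matrices are then Majorana
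monomials, and the reduced density matrices agree up to normalization. With
$\hat t=0$ and $\beta=1$, the parameter $U$ is the inverse temperature. Thus, above a
fixed temperature, every subsystem of a finite-range spin one-half model in any
dimension has a short-range $\cH$, with no assumption of commutativity.

An example for case (b) is provided by two chains or layers with short-range
hopping matrices $K$ and $-K$, joined by a hopping amplitude $m\ne0$ between
corresponding sites. Such geometries have been studied numerically for spins
\cite{Poilblanc10} and exactly for free particles \cite{PeschelChung11}. The gap is
at least $|m|$, and the occupation numbers of one layer are the eigenvalues of
$[1-K(K^2+m^2)^{-1/2}]/2$, which stay away from 0 and 1. Hence (\ref{main}) and
(\ref{W1}) hold for the layer, and for every part of it, after any sufficiently weak
finite-range interaction has been added.\\

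The correlation functions thus determine a short-range entanglement Hamiltonian
in a whole neighbourhood of the free-fermion states considered here, with the
formula of \cite{Peschel03} as the leading term. The method has its limits. The
condition on the $\zeta_k$ excludes a large compact block in a ground state, where
occupation numbers come exponentially close to 0 and 1. The estimates contain
factors $e^{\beta\Lambda}$, so that the admissible coupling becomes very small at
low temperatures. The decay in (\ref{main}) refers to the range of the terms and not
to the number of operators in them, and nothing is claimed about the convergence of
a power series in $U$. Finally, the proof uses the boundedness of the Fermi
operators, and interacting bosons would require other estimates.

\end{document}
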